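# Permanent Trapping of Almost All the Energy in Lattices With Internal Resonator Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a solitary wave in an uncompressed Hertzian chain that meets static, undamped, linear resonator defects. Earlier simulations trapped part of the incident energy over a finite time, about 39% for an optimized pair of defects. We prove that the trapped fraction can be brought arbitrarily close to one and kept there forever. In a free chain of $2N+1$ beads, $O(\ln^2N)$ adjacent defects with graded masses suffice. In an infinite chain, $L$ such defects hold the energy for a time $e^{c\sqrt L}$. If the upstream end is free, even two separated defects suffice for permanent trapping: the first admits the wave and then seals the region behind it.

## I. Introduction

Chains of barely touching elastic beads carry strongly localized solitary waves [1–3]. Much effort has gone into stopping these waves. Soft inclusions confine them temporarily [4,5], and tapered chains reshape and attenuate them [6,7].

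Internal resonators offer another route. Kevrekidis et al. [8] found that a mass-with-mass (MwM) defect retains part of the energy of a passing wave, and that a second and a third defect increase this part. Hauver et al. [9] realized such defects in woodpile lattices and optimized them numerically. Their best static pair trapped a fraction $0.3926$ over the simulated time, and they turned to a time-dependent stiffness to confine more. Vasconcellos et al. [10] later found that about ten *damped* resonators dissipate most of the wave. For undamped static defects, these studies leave open how large the trapped fraction can be and whether it lasts.

In the present work we show that its supremum is one, even if the energy must stay trapped for all time. We give one construction for each geometry studied in [9]:

- With adjacent defects of slowly increasing mass, the wave gives its energy to an ordered wake of recoiling resonators (Theorem 1).
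- With two separated defects, a soft one lets the wave in and then throws the upstream beads out of reach, while a stiff one blocks the far end (Theorem 2).

Both proofs need the wave to survive weak perturbations. We know of no published theorem to this effect for the uncompressed chain, so we prove what is needed as a tool. The weighted norm and return map follow Friesecke and Pego [11]. Dividing by a positive solution to obtain a monotone quadratic form is in the spirit of Martel [12]. The idea of passing motion efficiently through graded masses goes back to Huygens. The one-signed momentum flux of repulsive chains was used in [13] to exclude breathers.

Section II introduces the model, and Section III analyzes the wave. Sections IV and V treat adjacent and separated defects, and Section VI discusses the scope of the results.

## II. The model

We use the dimensionless equations of [9],
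$$
\ddot u_n=f(r_{n-1})-f(r_n)-\kappa_n(u_n-v_n),\qquad \epsilon_n\ddot v_n=\kappa_n(u_n-v_n). \tag{1}
$$
Here $r_n=u_n-u_{n+1}$ and $f(r)=[r]_+^{3/2}$. The resonator terms appear only at defects, where $\epsilon_n,\kappa_n$ are positive constants. Unless stated otherwise, the chain occupies $-N\le n\le N'$ and has free ends, as in the comparison with experiments in [9].

With $p_n=\dot u_n$ and $W(r)=\frac25[r]_+^{5/2}$, the energy density is
$$
e_n=\tfrac12p_n^2+\tfrac12\epsilon_n\dot v_n^2+\tfrac12\kappa_n(u_n-v_n)^2+\tfrac12[W(r_{n-1})+W(r_n)].
$$
The total energy $E$ is conserved. As in [9], the trapped fraction $E_{\rm tr}(t)$ is the sum of $e_n/E$ from one site before the first defect to one site after the last.

By scaling, we may give the incident wave unit speed. It is the state $Z(t)$ with $r_n=R(t-n-\frac12)$ and $p_n=\Phi(t-n)$, where
$$
\Phi=AF,\qquad R=A\Phi,\qquad F=R^{3/2},\qquad (A\psi)(x)=\int_{x-1/2}^{x+1/2}\psi . \tag{2}
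$$
We use the profile of Lemma 1 below. Its energy is $E_*$. Its momentum and the displacement it gives each bead both equal $\Delta=\int\Phi$.

The wave is launched at time $t=-j$, with $j=\lfloor N/2\rfloor$. At that time $(r_n,p_n)$ agrees with $Z(-j)$ for $-N\le n<0$ and vanishes otherwise. All beads and resonators with $n\ge0$ are at rest at zero displacement.

Throughout, $q=3/2$, and $c,C$ denote positive constants that may change from line to line.

## III. The Solitary Wave Under Weak Perturbations

### A. The profile

Write $g=\Phi'/\Phi$ and $h=F'/F$.

**Lemma 1.** *System (2) has a smooth, positive, even, integrable, log-concave solution. It satisfies*
$$
h(x+\tfrac12)\le g(x)\le h(x-\tfrac12),\qquad g(x+\tfrac12)\le\tfrac23h(x)\le g(x-\tfrac12). \tag{3}
$$
*For large $x$, both $|g|$ and $|h|$ lie between $e^{cx}$ and $e^{Cx}$, and*
$$
e^{-Cx}\le\frac{\Phi(x+\frac12)}{F(x)}\le1,\qquad e^{-Cx}\le\frac{R(x+\frac12)}{\Phi(x)}\le1,\qquad R(x)\le e^{-cq^x}. \tag{4}
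$$

*Proof.* We follow Herrmann [14], but maximize $P(\Phi)=\int(A\Phi)^{5/2}$ over even log-concave $\Phi\ge0$ with $\|\Phi\|_2\le1$. Such functions obey $\Phi\le|2x|^{-1/2}$ and $A\Phi\le\min(1,C|x|^{-1/2})$. Helly's theorem and dominated convergence therefore give a maximizer.

Convolution preserves log-concavity [15], so $\Psi=A(A\Phi)^{3/2}$ is admissible after normalization. By convexity,
$$
P(\Psi/\|\Psi\|_2)\ge P(\Phi)+\tfrac52\big(\|\Psi\|_2-\langle\Psi,\Phi\rangle\big).
$$
Hence $\Phi=\Psi/\|\Psi\|_2$, and a multiple of $\Phi$ solves (2). It is positive because $A$ enlarges any bounded support, and smooth by bootstrapping.

On $[x-\frac12,x+\frac12]$, $g(x)$ is a weighted mean of $h$, and $R'/R=\frac23h$ is a weighted mean of $g$. This gives (3), and hence $|h(x+1)|\ge q|h(x)|$ for $x\ge0$. Monotonicity gives the upper bounds on the ratios in (4), so $R(x+1)\le R(x)^{3/2}$ and the last bound follows.

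Conversely, $R(x+\frac12)\ge F(x)/8$ for $x\ge\frac12$. So the convex function $-\ln R$, and with it $|h|$, grows at most exponentially. Finally, $\Phi(x+\frac12)\ge F(x)/(1+|h(x+1)|)$, and similarly for $R$. ∎

The stability proof rests on one quantitative inequality.

**Lemma 2.** *Let $\Phi_\pm=\Phi(x\pm\frac12)$, $\mathcal E(x)=\int_{-\infty}^xF\Phi_+$ and $\Gamma(x)=h(x)-g(x+\frac12)$. Then $\Gamma\mathcal E\ge0.104\,F\Phi_+$.*

*Proof.* Let $\mathcal T=\{a,b>0,\ a+b<1\}$. We have
$$
\tfrac25RF=\iint_{\mathcal T}F(x+a)F(x-b)\,da\,db, \tag{5}
$$
since both sides vanish at infinity and have derivative $F(\Phi_+-\Phi_-)$. Also, $R=\chi*F$ with $\chi(s)=[1-|s|]_+$, so $\frac12RF=\iint_{\mathcal T}F(x)F(x+a-b)$.

Put $K(a,b)=F(x+a)F(x-b)[h(x-b)-h(x+a)]\ge0$. Then
$$
F(x)F(x+a-b)-F(x+a)F(x-b)=\int_0^{\min(a,b)}K(a-s,b-s)\,ds .
$$
Integrating over $\mathcal T$ gives $\frac1{10}RF=\frac12\iint_{\mathcal T}(1-a-b)K$. On the other hand,
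$$
R'^2-RR''=\iint_{s<t}[\chi'(s)\chi(t)-\chi(s)\chi'(t)]\,[h(x+s)-h(x+t)]\,F(x+s)F(x+t)\,ds\,dt .
$$
Both brackets are nonnegative. At $s=-b$, $t=a$ the first equals $2-a-b\ge2(1-a-b)$. Hence $R'^2-RR''\ge\frac25RF$, that is,
$$
-h'\ge\tfrac35F/R. \tag{6}
$$

Let $\varrho=\Phi_-/\Phi_+$. The quantity $\mathcal E$ is the energy of the contact at $x$ and of everything ahead of it, so $\mathcal E\ge\frac25RF+\frac12\Phi_-^2$. By (5), $\frac25RF\le\Phi_+\Phi_-$, and therefore $\mathcal E\ge\frac25RF(1+\varrho/2)$. It remains to prove
$$
(1+\varrho/2)\,R\Gamma/\Phi_+\ge0.26. \tag{7}
$$
With $T(s)=\int_s^1F(x+s')\,ds'$, we have $\Gamma\Phi_+=-\int_0^1h'(x+s)T(s)\,ds$. So (6) yields
$$
\frac{R\Gamma}{\Phi_+}\ge0.3\int_0^1\frac{R(x)}{R(x+s)}\,\pi(s)\,ds, \tag{8}
$$
where $\pi(s)=2F(x+s)T(s)/\Phi_+^2$ is a probability density. There are three cases.

- If $x\ge0$, the integral in (8) is at least one, and (7) follows.
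- If $x<0$ and $\varrho\le\frac35$, then (3) gives $\Gamma\ge R'/(2R)=(\Phi_+-\Phi_-)/(2R)$. The left side of (7) is at least $(1+\varrho/2)(1-\varrho)/2\ge0.26$.
- If $x<0$ and $\varrho>\frac35$, we use that $R$ is at least the logarithmic mean of $\Phi_\pm$. Thus $R'/R\le\ln(1/\varrho)$, which gives $R(x)/R(x+s)\ge\varrho^s$ and $h(x)<1$. Then $\pi(s)/s$ is decreasing, so $\pi$ has mean at most $\frac23$. By Jensen's inequality, the left side of (7) is at least $1.3\cdot0.3\cdot(3/5)^{2/3}>0.27$. ∎

### B. The linearized dynamics

Let $X$ be the space of sequences $y=(y^r_n,y^p_n)$ with finite norm $\|y\|^2=\sum_nq^n|y_n|^2$. Write $R_n,\Phi_n,F_n$ for the values along $Z(t)$. The linearization of the uniform infinite chain is
$$
\dot y^r_n=y^p_n-y^p_{n+1},\qquad \dot y^p_n=f'(R_{n-1})y^r_{n-1}-f'(R_n)y^r_n. \tag{9}
$$
Set $(\mathcal Sy)_n=y_{n+1}$ and $\mathcal My(0)=\mathcal Sy(1)$. Translation and scaling give the vectors $z_T=\dot Z(0)$ and $z_S=(4R_n,5\Phi_n)|_{t=0}$, with $\mathcal Mz_T=z_T$ and $\mathcal Mz_S=z_S+z_T$. The energy variation $\tilde E(y)=\sum(F_ny_n^r+\Phi_ny^p_n)$ is conserved, with $\tilde E(z_T)=0$ and $\tilde E(z_S)=10E_*$.

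**Proposition 3.** *We have $X=\mathrm{span}\{z_T,z_S\}\oplus Y$, where $Y$ is closed and invariant, and $\mathcal M|_Y$ has spectral radius less than one.*

*Proof.* **Reduction.** The terms of (9) containing $f'$ are compact. The rest is a nilpotent operator commuting with $\mathcal S$, and $\|\mathcal S\|=q^{-1/2}$. So the essential spectral radius of $\mathcal M$ is less than one. It suffices to show that
$$
\mathcal My=\mu y+\mu'z_T,\qquad|\mu|\ge1,\qquad\tilde E(y)=0
$$
forces $y\in\mathbb Cz_T$. Let $y(t)$ be the solution of (9) starting from such a $y$.

**A dissipation identity.** We interleave beads and contacts by setting $c_{2n}=\Phi_n$ and $c_{2n+1}=F_n$, with energies $\bar e_{2n}=\Phi_n^2/2$ and $\bar e_{2n+1}=W(R_n)$. Then $c_i\propto\bar e_i^{\,\alpha_i}$, where $\alpha_i=\frac12$ for even $i$ and $\alpha_i=\frac35$ for odd $i$. The flux $w_i=c_{i-1}c_i$ satisfies $\dot{\bar e}_i=w_i-w_{i+1}$. Put $a_i=\alpha_i/\bar e_i$ and $l_i=\dot c_i/c_i$. By (3), $l_i$ is nondecreasing in $i$.

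Let $\tilde e_i$ be the first variation of $\bar e_i$ along $y$, and $Q_i=\sum_{m\ge i}\tilde e_m$. Then $\dot Q_i=w_i(a_{i-1}\tilde e_{i-1}+a_i\tilde e_i)$. Define $d_i=Q_i/w_i-Q_{i+1}/w_{i+1}$ and
$$
B_i=a_iw_iw_{i+1}d_i=w_ia_i\tilde e_i-l_iQ_i=w_{i+1}a_i\tilde e_i-l_iQ_{i+1}. \tag{10}
$$
It follows that $\frac{d}{dt}(Q_i/w_i)=(B_{i-1}+B_i)/w_i$, and so
$$
\dot d_i=\frac{B_{i-1}+B_i}{w_i}-\frac{B_i+B_{i+1}}{w_{i+1}}. \tag{11}
$$

Define $D_i,b_i$ like $d_i,B_i$, with $\bar e_i$ in place of $\tilde e_i$ and $\mathcal E_i=\sum_{m\ge i}\bar e_m=\int_{-\infty}^tw_i$ in place of $Q_i$. Then $\frac d{dt}(\mathcal E_i/w_i)=(b_{i-1}+b_i)/w_i-\frac1{10}$, so $D_i,b_i$ also satisfy (11). Since $w_{i+1}/w_i$ increases with time, $D_i$ and $b_i$ are nonnegative. Moreover,
$$
b_{i-1}-b_i=(\alpha_{i-1}-\alpha_i)w_i+(l_i-l_{i-1})\mathcal E_i\ge w_i/250. \tag{12}
$$
For even $i$ the inequality is immediate, and for odd $i$ it is Lemma 2. In particular, $b_i\ge w_{i+1}/250$.

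Put $\xi_i=d_i/D_i=B_i/b_i$. The mode $z_T$ has $d_i=0$, so $\xi_{i+2}(t+1)=\mu\xi_i(t)$. We write the next formulas for real $\xi$; for complex $\xi$, add those for the real and imaginary parts. By (11), $\frac d{dt}(D_i\xi_i^2)=J_i^--J_i^+$, where
$$
J^-_i=\frac{b_i\xi_i^2+b_{i-1}(2\xi_{i-1}\xi_i-\xi_i^2)}{w_i},\qquad J^+_i=\frac{b_i\xi_i^2+b_{i+1}(2\xi_i\xi_{i+1}-\xi_i^2)}{w_{i+1}} .
$$
By (12),
$$
J^+_{i-1}-J^-_i=\frac{b_{i-1}-b_i}{w_i}(\xi_i-\xi_{i-1})^2\ge\frac{(\xi_i-\xi_{i-1})^2}{250},
\qquad
J_i^+\ge\frac{\xi_i^2}{250}-\frac{2b_{i+1}}{w_{i+1}}|\xi_i\xi_{i+1}|. \tag{13}
$$

**Ahead of the wave.** Fix $t\in[0,1]$. Iterating $\mathcal M^{-1}$ gives $|y_n(s)|\le C(1+|s|)q^{-(n-s)/2}$ for $s\le1$. For $n\ge2$, let $M_n$ be the supremum of $|y^r_m(s)|$ over $m\ge n$ and $s\le t$. Integrating (9) twice from $-\infty$ and using log-concavity gives $M_{n+1}\le CR_n^{1/2}M_n$.

By (4), $R_{n+1}\ge e^{-Cn}R_n^{3/2}$, so $M_n\le e^{Cn^2}R_n$. One integration of (9) then gives $|y^p_n|\le e^{Cn^2}\Phi_n$. Log-concavity also gives $D_i\le\mathcal E_i/w_i\le1/(l_{i-1}+l_i)$. Combining these bounds with (4), (10) and (12), we obtain for large $i$
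$$
|\xi_i|\le e^{Ci^2},\qquad D_i\le e^{-ci},\qquad b_i/w_i=a_iw_{i+1}D_i\le\exp(-e^{ci}). \tag{14}
$$

**Behind the wave.** Let $I=2n\to-\infty$. Since $\tilde E(y)=0$, we have $Q_I=-\sum_{m<I}\tilde e_m$, and so $|Q_I|\le e^{C|n|}F_{n-1}$. From (4) and (10), $|B_{I-1}|+|B_I|\le e^{C|n|}F_{n-1}$. Also $b_i\ge-l_i\mathcal E_i\ge1$ far behind the wave. Hence, uniformly for $t\in[0,1]$,
$$
\xi_I\to0,\qquad J^-_I\le\frac{B_{I-1}^2/b_{I-1}+B_I^2/b_I}{F_{n-1}\Phi_n}\le e^{C|n|}R_{n-1}^{1/2}\to0. \tag{15}
$$

**Conclusion.** For $0<\varepsilon\le1$, set $\omega_i=\exp(-\varepsilon[i/2-t]_+^3)$ and $\mathcal V(t)=\sum_{i\ge I}\omega_iD_i|\xi_i|^2$. This sum converges by (14), and $\mathcal V(1)\ge|\mu|^2\mathcal V(0)\ge\mathcal V(0)$. Summation by parts gives
$$
\dot{\mathcal V}=J_I^--\sum_{i>I}\omega_i(J^+_{i-1}-J^-_i)+\sum_{i\ge I}\big[\dot\omega_iD_i|\xi_i|^2-(\omega_i-\omega_{i+1})J_i^+\big].
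$$
Because $D_i\le e^{-ci}$, we have $\dot\omega_iD_i\le(\omega_i-\omega_{i+1})/250$ beyond an index independent of $\varepsilon$. By (13), (14) and dominated convergence, the last sum is bounded above by $o(1)$ as $\varepsilon\to0$. Therefore
$$
\int_0^1\sum_{i>I}|\xi_i-\xi_{i-1}|^2\,dt\le250\int_0^1J_I^-\,dt .
$$
Letting $I\to-\infty$ and using (15), we find $\xi\equiv0$. So $Q_i/w_i$ is independent of $i$, which means that $y\in\mathbb Cz_T$. ∎

### C. Following the wave from site to site

Choose an equivalent norm $|\cdot|_Y$ in which $\mathcal M|_Y$ is a strict contraction. For $y=\sigma z_T+\nu z_S+y_Y$, put $|y|=|\sigma|+|\nu|+|y_Y|_Y$.

**Lemma 4.** *There are $s_0,\delta_0>0$ and $\vartheta<1$ with the following property. Let $z(t)=Z(t)+y(t)$ solve the equations of the uniform chain for $(r_n,p_n)$, with an added term $G(t)\in X$. Suppose that $|y(0)|\le\delta_0$ and that, for $0\le t\le2$,*
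$$
\|G\|\le\gamma\le\delta_0,\qquad r_n\le R_n+s_0\ \text{ for all }n. \tag{16}
$$
*Let $\sigma,\nu$ be the coordinates of $y(0)$. Divide the overlaps in $\mathcal Sz(1-\sigma-\nu)$ by $(1+\nu)^4$ and the velocities by $(1+\nu)^5$. The result is $Z(0)+y'$, with $|y'|\le\vartheta|y(0)|+C\gamma$.*

*Proof.* The overlaps are bounded above, so Gronwall's inequality gives $\|y(t)\|\le C(|y(0)|+\gamma)$.

The nonlinear remainder at contact $n$ is at most $Cs_0^{1/2}|y_n^r|$. If $|y^r_n|\le s_0$, this follows from the Hölder continuity of $f'$. Otherwise $y_n^r<-s_0$. For small $\delta_0$ this happens only far behind the wave, where $r_n<R_n\le s_0$, and the bound holds again.

Thus $\mathcal Sy(1)=(\sigma+\nu)z_T+\nu z_S+\mathcal My_Y+O(s_0^{1/2}|y(0)|+\gamma)$. The time shift and the rescaling cancel the first two terms up to quadratic errors. Now choose $s_0$ small, and then $\delta_0$. ∎

We apply this lemma repeatedly to chains with bead masses $m_n$. Step $k$ starts at time $t_k$, when the wave is at site $k$, and uses the variables
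$$
\lambda_k^{-4}r_{n+k},\qquad\lambda_k^{-5}m_k^{1/2}p_{n+k},\qquad\lambda_km_k^{-1/2}(t-t_k).
$$
In these variables energies are divided by $\lambda_k^{10}$, and the state at $t_k$ is $Z(0)+y_k$. We start from $t_{-j}=-j$ and $\lambda_{-j}=1$. The step lasts $1-\sigma-\nu$ rescaled time units, and $\lambda_{k+1}=(1+\nu)\lambda_k$. The vector $y_{k+1}$ is $y'$, corrected for the factor $(m_{k+1}/m_k)^{1/2}$ in the velocities.

A finite chain is embedded in $X$ by setting $r_n=p_n=0$ outside it and $r_{N'}=u_{N'}$. The ends then add terms $p_{-N}$ and $f(r_{N'})$ to $G$. Up to powers of the masses, their norms are $O(q^{-(N+k)/2})$ and $O(q^{-(N'-k)/4})$. In all steps used below, these terms are exponentially small in $N$, as is $y_{-j}$.

Given a small $\delta$, let $n_1$ be the least integer such that $R,\Phi\le\delta^2$ for $|x|\ge n_1-3$. By (4), $q^{n_1}=O(\ln\delta^{-1})$. At step $k$, we call the beads $n<k-n_1$ and their mutual contacts the *wake*. Let $H_k$ be the energy at $t_k$ of the remaining beads and their mutual contacts.

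Suppose that $|y_k|$ and $\gamma$ are $O(\delta)$, that $\lambda_k$ is bounded below, and that $|\ln(m_{n+k}/m_k)|\le\theta|n|$ with $\theta\le\delta$. Energy conservation bounds all overlaps, so Gronwall's inequality gives $\|y(t)\|=O(\delta)$ without assuming (16). The components of $y(t)$ at and ahead of the edge of the wake are then $O(\delta\ln^{1/2}\delta^{-1})$. This has three consequences.

**(a)** The overlap condition in (16) holds if the contact energy of the wake stays below $s_1\lambda_k^{10}$, where $s_1=W(s_0)$.

**(b)** The contacts at the edge of the wake store, and transmit during a step, energy $o(\delta^2)$.

**(c)** $H_k=\lambda_k^{10}\,[E_*+O(|y_k|+\theta+\delta^2)]$.

## IV. Adjacent Defects: Storing the Energy in a Recoiling Wake

**Theorem 1.** *For each $\eta\in(0,1)$ there are $c_0,C_0>0$ such that, for all large $N$, the following holds with some $L\le C_0\ln^2N$. Place defects at $n=1,\dots,L$, with a common, sufficiently large stiffness $\kappa$ and with masses*
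$$
\epsilon_n=e^{\theta n}-1,\qquad\theta=c_0/\ln N .
$$
*Then, in the free chain $-N\le n\le N$,*
$$
E_{\rm tr}(t)\ge1-\eta\qquad\text{for all }t\ge\ln N .
$$
*In the infinite chain, the same bound holds for $\ln N\le t\le N$.*

We first treat the rigid limit, in which bead $n$ has mass $m_n=1+\epsilon_n$, and restore finite $\kappa$ at the end. Put $\beta=\Delta^2/(8E_*)$ and fix $c_0$ so that
$$
6\beta c_0E_*<\min(s_1\eta/20,\ \eta E_*/10). \tag{17}
$$
Define
$$
k_0=\lceil\theta^{-1/2}\rceil,\qquad k_1=\lceil3\theta^{-1}\ln N\rceil,\qquad k_2=\Big\lceil\frac{\ln(10/\eta)}{\beta\theta^2}\Big\rceil,\qquad L=2k_2 .
$$
Then $k_0<k_1<k_2$, and all masses are bounded by a power of $N$. Limits refer to $N\to\infty$, and constants may depend on $\eta$.

### A. Entering the defect region

We iterate Lemma 4 with $\delta=\theta$ for $k\le k_2$. We stop if $\lambda_k^{10}$ falls below $\eta/20$, or if the contact energy of the wake reaches $s_1\eta/20$. We will see that neither happens.

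For these steps, $|\ln(m_{n+k}/m_k)|\le\theta|n|$. Apart from the end terms, the forcing is
$$
G^p_n=(m_k/m_{n+k}-1)\,[f(r_{n-1})-f(r_n)] .
$$
The contact forces are bounded behind the wave and are $O(q^{-3n/4})$ ahead of it. Hence $\gamma=O(\theta)$ for $k\ge0$, and $\gamma=O(\theta q^{-|k|/5})$ for $k<0$.

Lemma 4 gives $|y_k|=O(\theta)$ throughout, and $\sum_{k<0}|y_k|=O(\theta)$. For $k\le k_0$ it follows that $\lambda_k=1+O(\theta^{1/2})$, and by (c) the wake has energy $o(1)$. Also $t_{k_0}\le2k_0\le\ln N$.

### B. The recoil velocity

**Lemma 5.** *Uniformly over the steps $k\ge k_0$ of the iteration, the bead that joins the wake at time $t_{k+1}$ has velocity $-(\frac12\Delta+o(1))\,\theta\lambda_k^5m_k^{-1/2}$.*

*Proof.* Take any sequence with $\theta\to0$ and $k\to\infty$. Along a subsequence, $y_{k-i}/\theta$ converges weakly for every fixed $i\ge0$. Within each step, $y(t)/\theta$ is bounded in $C^1([0,2];X)$, and the nonlinear remainder at a fixed site is $O(\theta^{3/2})$. So its limit $\zeta(t)$ solves (9) with $-n\dot\Phi_n$ added to the second equation. The limiting step sends $\zeta(0)$ to
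$$
\mathcal S\zeta(1)-(\sigma+\nu)z_T-\nu z_S+(0,\tfrac12\Phi_n), \tag{18}
$$
where $\sigma,\nu$ are the coordinates of $\zeta(0)$.

This map is affine, with linear part $\zeta(0)\mapsto\mathcal M\zeta(0)_Y$, so it is a strict contraction. Its only bounded backward orbit is its fixed point $y_*$. Hence $y_k/\theta\rightharpoonup y_*$.

Now set (18) equal to $\zeta(0)=y_*$ and apply $\tilde E$. The forcing contributes $-\frac12\sum\Phi_n^2$, and the last term contributes $+\frac12\sum\Phi_n^2$. So $\nu=0$.

Next sum the velocity components over $n\ge-i$, and let $i\to\infty$. We use $\sum\Phi_n=\Delta$ and $\sum\dot\Phi_n=0$. The flux through the contact at $-i-1$ tends to zero. The forcing contributes $-\Delta$, the last term contributes $\Delta/2$, and the shift removes $\zeta^p_{-i}(1)$. Hence $(y_*)^p_{-i}\to-\Delta/2$.

It remains to follow one bead from a fixed distance $i_0$ behind the wave to the distance $n_1+1$. At distance $i$, the deviation is $O(\theta q^{i/2})$. We also have $|f(R+s)-f(R)|\le C(R^{1/2}|s|+|s|^{3/2})$. Including the forcing, the time shift and the rescaling, one step therefore changes the velocity deviation of this bead by at most
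$$
Cq^i\big[\theta R(i-1)^{1/2}+\theta^{3/2}\big].
$$
The sum over $i_0\le i\le n_1$, divided by $\theta$, tends to zero if we let $\theta\to0$ and then $i_0\to\infty$. At distance $n_1+1$ we have $\Phi\le\theta^2$, which completes the proof. ∎

By Lemma 5 and (b), $H_k-H_{k+1}=\lambda_k^{10}\theta^2(\Delta^2/8+o(1))$. Since $k_2=O(\theta^{-2})$, property (c) gives
$$
\lambda_k^{10}=(1+o(1))\,e^{-\beta\theta^2k}\qquad(0\le k\le k_2). \tag{19}
$$
So $\lambda_k^{10}$ stays above $\eta/20$. Up to step $k_1$, the wake has energy at most $(3\beta c_0+o(1))E_*$, and by (17) the iteration does not stop.

### C. Why the energy stays

Define a nondecreasing velocity profile by
$$
U_n=-\tfrac12\Delta\theta\,e^{-(\beta\theta^2+\theta)n/2}\qquad(k_1-n_1\le n<k_2-n_1).
$$
Extend it by a constant to the left and by zero to the right. Since $m_{k_1}\ge N^3$, we have $\sum_{n<k_1-n_1}m_nU_n^2=o(1)$.

For the beads $n\le i$, consider the relative energy
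$$
\mathcal R_i=\sum_{n\le i}\tfrac12m_n(p_n-U_n)^2+\sum_{n<i}W(r_n).
$$
Contact forces are nonnegative and the upstream end is free. Therefore
$$
\dot{\mathcal R}_i=-\sum_{n<i}(U_{n+1}-U_n)f(r_n)-f(r_i)(p_i-U_i)\le-f(r_i)(p_i-U_i). \tag{20}
$$

At step $k_1$, the relative energy of the wake is at most $(6\beta c_0+o(1))E_*$. By Lemma 5 and (19), each later bead joins the wake with velocity $(1+o(1))U_n$. Together with (b) and (20), this shows that each step adds only $o(\theta^2)$. The same bound thus holds through step $k_2$, and by (17) the iteration never stops.

At time $t_{k_2}$, the beads ahead of the wake carry energy $(\eta/10+o(1))E_*$. The relative energy $\mathcal R$ of the whole chain is then at most $(\eta/5+o(1))E_*$. For the whole chain, (20) has no boundary term, so $\mathcal R$ never increases again. The energy outside the defect region is therefore at most
$$
2\mathcal R+\sum_{n<0}U_n^2\le(2\eta/5+o(1))E_*\qquad(t\ge t_{k_2}).
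$$
For $\ln N\le t\le t_{k_2}$, the same bound follows from the estimates on the wake, because the weighted norm makes the energy beyond site $L$ negligible.

Finally, let $\kappa$ be finite, and consider the centers of mass $x_n=(u_n+\epsilon_nv_n)/m_n$. Energy conservation gives $|u_n-x_n|\le(2E/\kappa)^{1/2}$. So the $x_n$ obey the rigid equations with an error $O(\kappa^{-1/2})$. By Gronwall's inequality, $x_n$ and $\dot x_n$ converge to the rigid solution on $[-j,t_{k_2}]$ as $\kappa\to\infty$.

The quantity $E-\sum m_nU_n\dot x_n+\frac12\sum m_nU_n^2$ therefore converges to $\mathcal R$ at $t_{k_2}$. It is nonincreasing for (1), by the computation in (20). It is also the energy of (1) with $p_n,\dot v_n$ replaced by $p_n-U_n,\dot v_n-U_n$, so it bounds the outside energy as before. This proves the first assertion for all times.

In the infinite chain we stop at step $k_1$. The estimates up to that step did not use (20), and $t_{k_1}\ge cN^{3/2}>N$. This proves the second assertion. ∎

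## V. Two Separated Defects: Sealing the Trapping Region

**Theorem 2.** *Let $N$ be large. Place one defect at $n=0$, with $\kappa_0=N^{-12}$, and another at any site $\ell\ge N^{15}$. Let the upstream end be free, and let $\ell+1<N'\le\infty$. If $\epsilon_0$ is large enough, and then $\epsilon_\ell$ and $\kappa_\ell$ are large enough,*
$$
E_{\rm tr}(t)\ge1-\frac{\Delta^2}{E}N^{-12}\qquad\text{for all }t\ge N .
$$

Write $\kappa=\kappa_0$, and call the beads $-N\le n<0$ the *lead*. In parts A and B we study an auxiliary chain with $v_0\equiv0$, no second defect and $N'=\infty$.

### A. Admitting the wave

We iterate Lemma 4 with $\delta=\kappa$ and $\theta=0$, treating $-\kappa u_0$ as a forcing. For $k\le0$, the formula $u_0=\sum_{n\ge0}r_n$ gives $|u_0|\le Cq^{k/2}$, so $\gamma=O(\kappa)$. For $k>0$, bounded velocities give $\gamma\le C\kappa(1+k)q^{-k/2}$.

Hence $|y_k|=O(\kappa)$, with geometric decay for $k>0$, and $\lambda_k=1+O(\kappa N)$. Condition (16) holds at every step, by (a), (c) and energy conservation. Choose $k_*=O(\ln N)$, with $k_*\ge n_1+2$, such that $\sum_{k\ge k_*}|y_k|\le\kappa^2$.

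Up to time $t_{k_*}$, each step adds $O(\kappa^2\ln N)$ to the kinetic and contact energy $J$ of the wake. The spring adds at most $C\kappa\ln^2N\,(\sup J)^{1/2}$ in total. Thus $J=O(\kappa^2N\ln N)$.

It follows that $p_n(t)=\Phi(t-n)+O(\kappa N^2)$ for all $n$ and all $t\le t_{k_*}$. Integrating in time,
$$
u_n(t_{k_*})=\Delta+O(\kappa N^3)\qquad(-N\le n\le0). \tag{21}
$$
After step $k_*$, the energy ahead of the wake changes by only $O(\kappa^2)$, by (b) and (c). So for all $t\ge t_{k_*}$, the energy of the beads $n\le0$, including the spring, is at most
$$
\tfrac12\kappa\Delta^2\,[1+O(\kappa N^3)]. \tag{22}
$$

### B. Ejecting the lead

Let $\bar u$ be the mean displacement of the beads $-N\le n\le0$. Put $\Omega^2=\kappa/(N+1)$ and $V=\Omega\Delta$. By (22), the overlaps of these beads are at most $C\kappa^{2/5}$. So $u_0\ge x:=\bar u-CN\kappa^{2/5}$, and
$$
\ddot x=-\frac{\kappa u_0+f(r_0)}{N+1}\le-\Omega^2x .
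$$
By (21), $x(t_{k_*})=\Delta+O(N^{-3.8})$. Sturm comparison shows that $x$ vanishes within a time $\pi/\Omega$. While $\dot x\le0$, the quantity $\dot x^2+\Omega^2x^2$ cannot decrease. So at the first zero of $x$,
$$
\dot x\le-V[1-O(N^{-3.8})].
$$

At that moment the center of mass carries nearly all the energy allowed by (22). More precisely, $\sum_{n\le0}(p_n-\dot x)^2=O(N^{-2.8})V^2$, so $|p_0-\dot x|=O(N^{-1.4})V$. The momentum of the lead is then at most $-V[N-o(1/N)]$, and it can only decrease afterwards. From then on, with room to spare,
$$
\sum_{n<0}p_n\le-V\Big(N-\frac1{12N}\Big),\qquad2E_{\rm lead}\le V^2\Big(N+1+\frac1{4N}\Big), \tag{23}
$$
where $E_{\rm lead}$ is the energy of the lead.

These two inequalities force
$$
p_{-1}<-V/(4N). \tag{24}
$$
Otherwise the other $N-1$ beads would have momentum at most $-V(N-\frac1{3N})$. By the Cauchy–Schwarz inequality, the sum of their squared velocities would then be at least $V^2(N+1+\frac1{3(N-1)})$, contradicting (23).

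Since $V/N\ge cN^{-7.5}$, at the time $T=N^{14}$ we have $u_{-1}(T)\le-cN^{6.5}$. This far exceeds $(2E/\kappa)^{1/2}=O(N^6)$, the largest extension that the spring can ever have.

### C. The actual chain

Compare (1) with the auxiliary chain on $[-j,T]$, using the $\ell^2$ norm of $e^{-n}(u_n,p_n)$ over $-N\le n<\ell$. Both solutions have bounded overlaps and velocities. They differ only through $u_\ell$, which is $O(T)$, and through $v_0=O(T\epsilon_0^{-1/2})$. By Gronwall's inequality, their difference at the sites $n\le0$ is at most
$$
e^{CT}\big(e^{-\ell}+\epsilon_0^{-1/2}\big),
$$
uniformly in $\epsilon_\ell,\kappa_\ell$. For large $\epsilon_0$, the energy bound in (23) thus holds for $N\le t\le T$. The momentum bound and the bound on $u_{-1}$ hold at $t=T$.

Take $\epsilon_0$ so large that also $|v_0(T)|\le1$ and $|\dot v_0|\le(2E/\epsilon_0)^{1/2}<V/(4N)$. As long as the lead is detached, it conserves its energy and momentum, so (24) persists. Meanwhile $u_0\ge v_0-(2E/\kappa)^{1/2}$. Hence the contact never closes again, and
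$$
E_{\rm lead}\le(\tfrac12+o(1))\kappa\Delta^2\qquad(t\ge N). \tag{25}
$$

It remains to bound the energy $H(t)$ of the beads $n\ge\ell$, their mutual contacts and the second resonator. The total impulse through either of the contacts $\ell-2$ and $\ell-1$ equals the momentum lost by everything to its left. Over all time, it is therefore at most
$$
I_0=2[2E(N+\ell+\epsilon_0)]^{1/2}.
$$
In particular, $p_{\ell-1}$ has total variation at most $2I_0$.

Put $a=(2E/\kappa_\ell)^{1/2}$, $b=(2E/\epsilon_\ell)^{1/2}$ and $s=u_{\ell-1}-v_\ell$. Then $|r_{\ell-1}-s|\le a$ and $|\dot v_\ell|\le b$. Moreover,
$$
\dot H=f(r_{\ell-1})\dot u_\ell=f(r_{\ell-1})(\dot v_\ell+\dot s)-\tfrac d{dt}W(r_{\ell-1}).
$$
Since $\int f(s-a)\dot s\,dt=W(s-a)\le W(r_{\ell-1})$, we obtain
$$
H(t)\le bI_0+\int[f(r_{\ell-1})-f(s-a)]\,|\dot s|\,dt .
$$
The bracket lies between $0$ and $\min\{f(r_{\ell-1}),Ca\}$, and vanishes unless $-a<s\le C$.

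Let $\rho=\sqrt a+2b$. The times with $|p_{\ell-1}|\le3\rho$ contribute at most $4\rho I_0$ to the integral. The other times lie in at most $2I_0/\rho$ intervals on which $|p_{\ell-1}|>2\rho$. On each such interval $s$ is monotone, so each contributes at most $Ca$. Thus
$$
\sup_tH(t)\le(b+4\rho+Ca/\rho)\,I_0 ,
$$
which tends to zero as $\epsilon_\ell,\kappa_\ell\to\infty$. Together with (25), this proves Theorem 2. ∎

## VI. Conclusions and Future Challenges

We have shown that static, linear, undamped MwM defects can permanently trap any fraction less than one of a solitary wave's energy. Time modulation, nonlinear resonators and dissipation are not needed. The defect region can be a vanishing part of the chain, or the number of defects can be as small as two.

The constructions are asymptotic. They use very heavy and very stiff resonators, and the exponents in Theorem 2 are not optimized. We make no claim about the optimum at the separation $20$ and stiffness $\kappa=1$ simulated in [9]. Our incident pulse is the solitary wave itself, whereas [9] generates it by an impact.

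Permanence also uses a free upstream end. For the infinite chain we have proved storage for a time $e^{c\sqrt L}$, and it remains open whether finitely many defects can hold almost all the energy there forever. It would also be useful to learn how much of the effect survives at the moderate parameters of woodpile experiments.
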